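\documentclass[a4paper]{article}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cum}{cum}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Optimal estimation of the invariant density of asynchronously observed diffusions under arbitrary sampling designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
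Let $X$ be an ergodic diffusion in $\R^d$, $d\ge2$, each coordinate of which is observed on its own set of times in $[0,T]$. We study the minimax pointwise risk for the invariant density, of smoothness $\beta$. For reversible diffusions with unit diffusion coefficient we show that one explicit function of the design gives the rate, for every design that allows a polynomial rate. The result is exact for $d\ge3$ and exact up to a logarithm for $d=2$. For general diffusions with unknown coefficients, we show that asynchronicity costs nothing when the step $\Delta$ is at most $T^{-2/(2\beta+d-2)}$. Beyond this threshold the problem becomes ill-posed. Independent Poisson clocks give the rate $(\Delta^d/T)^{2\beta/(2\beta+3d-2)}$. Staggered grids give $(\Delta/\log T)^\beta$ in the reversible model, and no polynomial rate when $\Delta$ is fixed. The lower bound rests on a cancellation, at all orders, in a cumulant expansion of the likelihood ratio of the observed coordinates.
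\end{abstract}

\section{Introduction}

We consider the stationary solution of the $d$-dimensional equation
\begin{equation}\label{eq:model}
X_t=X_0+\int_0^t b(X_s)\,ds+\int_0^t a(X_s)\,dB_s ,
\end{equation}
where $B$ is a Brownian motion. The coordinate $X^j$ is recorded at the times of a set $\cT_j\subset[0,T]$. These sets may be disjoint, so that the vector $X_t$ may never be seen. We ask how well the invariant density $\pi$ can then be estimated at a point.

Let $\beta$ be the smoothness of $\pi$. From a continuous record, the mean squared error is of order
\[
r_T:=T^{-\frac{2\beta}{2\beta+d-2}}\quad(d\ge3),\qquad r_T:=\frac{\log T}{T}\quad(d=2),
\]
see Dalalyan and Rei{\ss} \cite{DR}, Strauch \cite{Strauch}, and Amorino and Gloter \cite{Minimax}. For $n$ synchronous observations, Amorino and Gloter \cite{disc} found an intermediate regime, in which the kernel estimator has the rate $n^{-2\beta/(2\beta+d)}$ of independent data. In \cite{AG}, the starting point of this work, they proved by Malliavin calculus that this rate is optimal for $d=1$.

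Much less is known for asynchronous data. The closest work is again \cite{disc}, where a kernel is applied to the most recent value of each coordinate. This creates a bias, and the continuous rate is obtained under the additional requirement that the time offset between the coordinates be no larger than that rate itself. To our knowledge, no lower bound shows whether asynchronicity has an intrinsic cost for this problem. For the integrated covariance \cite{HY} and in parametric models \cite{Ogi1,Ogi2}, asynchronous data give the usual rates under regularity conditions on the design.

We show that the nonparametric situation is different, and we describe it for an arbitrary design. Set
\begin{equation}\label{eq:tau}
D(s):=\max_{1\le j\le d}\dist(s,\cT_j),\qquad \tau(h):=\int_0^Te^{-D(s)/h^2}\,ds .
\end{equation}
The process needs a time $h^2$ to move by $h$, so $\tau(h)$ is the effective time during which the whole vector is known at resolution $h$. Let $h_*$ solve
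\begin{equation}\label{eq:hstar}
h_*^{2\beta+d-2}\,\tau(h_*)=1 .
\end{equation}
Our main result concerns the reversible model with unit diffusion coefficient of \cite{DR,Strauch}. It states that \emph{the minimax risk is of order $h_*^{2\beta}$ for every design such that $h_*\le T^{-\varepsilon}$}, where $\varepsilon>0$ is arbitrary and a factor $\log T$ is allowed if $d=2$. If $h_*$ is not polynomially small, neither is the risk.

For instance, take a mean step $\Delta=T^{-\gamma}$ with $0<\gamma<2/(2\beta+d-2)$, and let $n=T/\Delta$. Three designs with the same number of observations give three different rates:
\[
\begin{array}{lcc}
\text{design}&\tau(h)\text{ for }h^2\le\Delta&h_*^{2\beta}\\ \hline
\text{synchronous grid}&nh^2&n^{-2\beta/(2\beta+d)}\\
\text{independent Poisson clocks}&T(h^2/\Delta)^d&(\Delta^d/T)^{2\beta/(2\beta+3d-2)}\\
\text{staggered grids}&Te^{-c\Delta/h^2}&(\Delta/\log T)^{\beta}
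\end{array}
\]
The last rate is of the type met in Gaussian deconvolution \cite{Fan}, although the data carry no noise.

We also treat the general model \eqref{eq:model}, non-reversible and with $a$ unknown. There the Poisson rate is still exact, in every dimension $d\ge2$. Moreover, every design of mesh $\Delta$ allows the rate $r_T$ as soon as $\Delta\lesssim T^{-2/(2\beta+d-2)}$, however asynchronous it is, and staggered grids show that this exponent cannot be improved. The condition on the offsets in \cite{disc} is thus not needed when the coefficients have the smoothness that corresponds to that of $\pi$. (The classes of \cite{disc} are larger: they are anisotropic and allow $C^1$ coefficients.)

The main difficulty is the lower bound. The observations are not Markovian, so the tensorization used in \cite{AG} is unavailable, and revealing the full vector at some times would destroy the effect we want to measure. We perturb the drift by an oscillating bump taken with two opposite signs. The even powers of the bump, which do not oscillate, then cancel in the log-likelihood ratio. The odd powers oscillate in every coordinate and are averaged out by whichever coordinate is hidden. To justify this expansion we reveal auxiliary data that make the conditional law finitely dependent, and we use a factorization of the kind introduced by Heinrich \cite{Heinrich}. For the upper bounds we use a nonlinear deconvolution in the reversible model and an extrapolation in the time lags in the general one. A related Richardson extrapolation was used for pre-averaged noisy data by Maillet and Szymanski \cite{MS}.

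Section \ref{s:model} contains the assumptions, and Section \ref{s:results} the estimators and the results. These are proved in Section \ref{s:proofs}, except for the key bound on the Kullback divergence, which occupies Section \ref{s:KL}. Four technical lemmas are proved in the Appendix.

\section{Model Assumptions}\label{s:model}

We fix $d\ge2$, $\beta>2$ and $x^*\in\R^d$, and we write $\nu:=2\beta+d-2$. Let $\lfloor\beta\rfloor$ be the largest integer strictly below $\beta$. The norm $\norm{g}_{C^\beta}$ is the sum of the sup norms of the derivatives of $g$ of order at most $\lfloor\beta\rfloor$ and of the $(\beta-\lfloor\beta\rfloor)$-H\"older seminorms of those of order $\lfloor\beta\rfloor$. The Laplacian is denoted by $\nabla^2$.

\medskip
\noindent\textbf{A1}: \textit{$\norm{a}_{C^\beta}\le\cL$, $\norm{b}_{C^{\beta-1}}\le\cL$ and $aa^{\top}\ge a_{\min}^2I$.}

\noindent\textbf{A2 (Drift condition)}: \textit{$\langle x,b(x)\rangle\le-\tilde C|x|$ whenever $|x|\ge\tilde\rho$.}

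\begin{definition}
$\Sigma$ is the set of pairs $(a,b)$ that satisfy A1--A2 and whose invariant density satisfies $\norm{\pi}_{C^\beta}\le\cL$. The subclass $\Sigma_0$ is defined by $a=I$ and $b=\frac12\nabla\log\pi$. We identify an element of $\Sigma_0$ with its density $\pi$.
\end{definition}

Throughout, $0<a_{\min}\le1$, $\tilde C,\tilde\rho>0$ and $\cL\ge\cL_0(\beta,d,\tilde C,\tilde\rho)$. The constant $\cL_0$ is fixed in Section \ref{ss:lower}; it ensures in particular that $\Sigma_0$ is not empty.

\begin{definition}
A design is a family $(\cT_1,\dots,\cT_d)$ of closed subsets of $[0,T]$. The data are $(X^j_t:t\in\cT_j,\ j\le d)$. For $\Sigma'\subset\Sigma$ the minimax risk is
\[
\cR(\Sigma'):=\inf_{\tilde\pi}\sup_{(a,b)\in\Sigma'}\E_{(a,b)}\big[(\tilde\pi-\pi(x^*))^2\big],
\]
the infimum being over all measurable functions of the data.
\end{definition}

The map $h\mapsto h^\nu\tau(h)$ is continuous and increasing, so \eqref{eq:hstar} has a unique solution, and $h_*\ge T^{-1/\nu}$. If some $\cT_j$ is empty we set $D=h_*=\infty$. In a \emph{Poisson design}, the $\cT_j$ are independent Poisson processes with known intensities $1/\Delta_j$, $\Delta_j\in(0,1]$. They are independent of $X$, and the risk is averaged over them. We then let $h_P$ solve
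\[
T\,h_P^\nu\prod_{j=1}^d\min(1,h_P^2/\Delta_j)=1 ,
\]
so that $T^{-1/\nu}\le h_P\le T^{-1/(\nu+2d)}$.

The constants $c,C,T_0$ may depend on the parameters of the class, on $x^*$ and on $\varepsilon$, but never on $T$ or on the design. We extend $X$ to a stationary process indexed by $\R$.

We use three known facts. Uniformly on $\Sigma$, the transition density $p_t$ and the semigroup $P_t$ satisfy
\begin{align}
p_t(x,y)&\le Ct^{-d/2}e^{-c|x-y|^2/t},&&0<t\le1,\label{eq:gauss}\\
\norm{P_tf-\pi(f)}_{L^2(\pi)}&\le Ce^{-ct}\norm{f}_\infty,&&t>0.\label{eq:mix}
\end{align}
The first bound is Theorem 1.2 of \cite{MPZ} for a bounded drift, and the second is Lemma 8 of \cite{Minimax}. Next, let $\Q$ be the $\sigma$-finite stationary law of a Brownian motion started from Lebesgue measure. By the formulas of Girsanov and It\^o, for $\pi\in\Sigma_0$ the law of $(X_s)_{u\le s\le v}$ has the $\Q$-density
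\begin{equation}\label{eq:FK}
\sqrt{\pi(X_u)\pi(X_v)}\,\exp\Big(-\int_u^vU_\pi(X_s)ds\Big),\qquad
U_\pi:=\frac{\nabla^2\pi}{4\pi}-\frac{|\nabla\pi|^2}{8\pi^2}=\frac{\operatorname{div}b+|b|^2}{2}.
\end{equation}

\section{Construction of the estimators and main results}\label{s:results}

\subsection{Arbitrary designs}\label{ss:est1}

Fix $\varepsilon>0$ and $h\in[h_*,T^{-\varepsilon}]$. Since $\tau(h)\le\sum_{k\ge1}e^{1-k}\,|\{D\le kh^2\}|$, there is an integer $k\ge1$ such that
\[
|\{s\in[0,T]:D(s)\le kh^2\}|\ge c\,e^{k/2}\tau(h).
\]
As $\tau(h)\ge\tau(h_*)\ge1$, we have $k\le3\log T$ for large $T$. Put $\delta=2kh^2$, and let $s_1<\dots<s_N$ be a maximal $2\delta$-separated subset of this level set. Then
\begin{equation}\label{eq:N}
N\ge c\,\frac{e^{k/2}\tau(h)}{kh^2}.
\end{equation}
Each window $I_i=[u_i,v_i]:=[s_i-\delta/2,s_i+\delta/2]$ contains a time $t_{ij}\in\cT_j$ for every $j$. We set $Y_i=(X^1_{t_{i1}},\dots,X^d_{t_{id}})$ and
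\[
m_i(\xi)=\frac12e^{-\gamma_i(u_i)}+\frac12e^{-\gamma_i(v_i)}+\frac{|\xi|^2}4\int_{I_i}e^{-\gamma_i(s)}ds,\qquad
\gamma_i(s)=\frac12\sum_j\xi_j^2|s-t_{ij}| .
\]
Let $\hat\kappa$ be smooth and even, equal to $1$ for $|\xi|\le1/2$ and supported in $\{|\xi|<1\}$. Let $H=\Lambda h$, where $\Lambda\ge1$ is a constant chosen in the proof. Define $K_i$ by its Fourier transform $\hat K_i(\xi)=\hat\kappa(H\xi)/m_i(\xi)$, and put
\[
\hat G(x)=\frac1N\sum_{i=1}^NK_i(x-Y_i),\qquad G_\pi=\E_\pi[\hat G],\qquad
\norm{f}_w=\sup_x\frac{|f(x)|}{(1+|x-x^*|/H)^d}.
\]
The set $\{G_\pi:\pi\in\Sigma_0\}$ is separable for $\norm\cdot_w$, so we can select measurably $\hat\pi\in\Sigma_0$ with
\[
\norm{\hat G-G_{\hat\pi}}_w\le\inf_{\pi\in\Sigma_0}\norm{\hat G-G_\pi}_w+H^\beta .
\]
The estimator is $\hat\pi(x^*)$. It yields the following bound.

\begin{theorem}\label{th:up0}
Let $\varepsilon>0$. For $T\ge T_0$, every design and every $h\in[h_*,T^{-\varepsilon}]$,
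\[
\cR(\Sigma_0)\le C\Big(h^{2\beta}+\frac{h^{2-d}+\log T}{\tau(h)}\Big).
\]
\end{theorem}

\subsection{General diffusions}\label{ss:est2}

Let $F\in C_c^\infty(\R^d)$ have integral $1$ and vanishing moments of orders $1,\dots,\lfloor\beta\rfloor$. Put $F_h(x)=h^{-d}F((x-x^*)/h)$. The bias caused by the time lags is almost a polynomial in them.

\begin{lemma}\label{l:poly}
There is an integer $M=M(\beta,d)$ with the following property. For $(a,b)\in\Sigma$ and $h\in(0,1]$, there is a polynomial $Q$ of degree at most $M$ such that $Q(0)=\pi(x^*)$ and
\[
\big|\E[F_h(X^1_{h^2\theta_1},\dots,X^d_{h^2\theta_d})]-Q(\theta)\big|\le Ch^\beta\qquad\text{for }0\le\theta_1\le\dots\le\theta_d\le1 .
\]
\end{lemma}

This suggests extrapolating to $\theta=0$. With $N=\lfloor T/h^2\rfloor$, let
\begin{equation}\label{eq:lin}
\check\pi=\frac1N\sum_{i=0}^{N-1}\int F_h\big(X^1_{(i+\theta_1)h^2},\dots,X^d_{(i+\theta_d)h^2}\big)\,\mu_{i1}(d\theta_1)\cdots\mu_{id}(d\theta_d).
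\end{equation}
Here $\mu_{ij}$ is a signed measure on the slot $S_j=[\frac{j-1}d,\frac jd]$, carried by the points $\theta$ such that $(i+\theta)h^2\in\cT_j$. We use two choices.

\begin{itemize}
\item Suppose that $\sup_{[0,T]}D\le\Delta$ and $h^2\ge4d(M+1)\Delta$. Cut $S_j$ into $2(M+1)$ equal pieces. Each contains an admissible point, and we pick one in every second piece. Then $\mu_{ij}$ gives to these $M+1$ nodes the Lagrange weights for evaluation at $0$. The weights are bounded because the nodes are separated.
\item For a Poisson design, let $g_j$ be a bounded function supported in $S_j$ with $\int\theta^mg_j(\theta)d\theta=\mathbf 1_{m=0}$ for $0\le m\le M$. Then $\mu_{ij}$ gives the weight $g_j(\theta)\Delta_j/h^2$ to each admissible point $\theta$.
\end{itemize}

\begin{theorem}\label{th:up}
For $T\ge T_0$ the following hold.
\begin{itemize}
\item[(i)] For every design with $\sup_{[0,T]}D\le\Delta$, we have $\cR(\Sigma)\le C(r_T+\Delta^\beta)$.
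\item[(ii)] For every Poisson design, we have $\cR(\Sigma)\le C(r_T+h_P^{2\beta})$.
\end{itemize}
\end{theorem}

\subsection{Lower bound and minimax rates}

\begin{theorem}\label{th:low}
Let $\varepsilon>0$. For $T\ge T_0$ and every design,
\[
\cR(\Sigma_0)\ge c\,\min(h_*,T^{-\varepsilon})^{2\beta}\qquad\text{and}\qquad\cR(\Sigma_0)\ge c\,r_T .
\]
For every Poisson design, $\cR(\Sigma_0)\ge c\,(r_T+h_P^{2\beta})$.
\end{theorem}

Taking $h=h_*$ in Theorem \ref{th:up0} gives our main result.

\begin{corollary}\label{c:main}
Let $\varepsilon>0$ and $T\ge T_0$. For every design with $h_*\le T^{-\varepsilon}$,
\[
c\,h_*^{2\beta}\le\cR(\Sigma_0)\le C\,h_*^{2\beta}\quad(d\ge3),\qquad
c\,h_*^{2\beta}\le\cR(\Sigma_0)\le C\,h_*^{2\beta}\log T\quad(d=2).
\]
\end{corollary}

For the two basic asynchronous designs there is no logarithmic loss in dimension two.

\begin{corollary}\label{c:ex}
Let $d\ge2$ and $T\to\infty$.
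\begin{itemize}
\item[(i)] For Poisson designs, $\cR(\Sigma)\asymp\cR(\Sigma_0)\asymp r_T+h_P^{2\beta}$. If all the $\Delta_j$ equal $\Delta$, this is of order
\[
r_T+(\Delta^d/T)^{\frac{2\beta}{2\beta+3d-2}}.
\]
\item[(ii)] Let $\cT_j=\Delta(\mathbb N+o_j)\cap[0,T]$, with fixed offsets $o_j\in[0,1)$ that are not all equal.
\begin{itemize}
\item If $\Delta=T^{-\gamma}$ with $\gamma\ge2/\nu$, then $\cR(\Sigma)\asymp\cR(\Sigma_0)\asymp r_T$.
\item If $\Delta=T^{-\gamma}$ with $0<\gamma<2/\nu$, then $\cR(\Sigma_0)\asymp(\Delta/\log T)^\beta$ and $\cR(\Sigma)\le C\Delta^\beta$.
\item If $\Delta$ is fixed, then $T^{\varepsilon}\,\cR(\Sigma_0)\to\infty$ for every $\varepsilon>0$.
\end{itemize}
\end{itemize}
\end{corollary}

\begin{remark}
For a synchronous grid, $\tau(h)\asymp T\min(1,h^2/\Delta)$, and \eqref{eq:hstar} returns the two regimes of \cite{disc}. The isotropic form of the lower bound asked for in Remark 5 of \cite{AG} is thus a special case of Theorem \ref{th:low}. The function $D$ does not change if up to $d-1$ of the coordinates are recorded continuously instead, so this does not improve the rate.
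\end{remark}

\begin{remark}
For $d\ge3$ and $h_*\le T^{-\varepsilon}$, the minimax risk for the drift $b(x^*)$ over $\Sigma_0$ is of order $h_*^{2\beta-2}$. For the upper bound, apply \eqref{eq:interp} below to $\hat\pi-\pi$, and note that A1--A2 give $\pi(x)\le C\pi(x^*)e^{-2\tilde C|x|}$, hence $\pi(x^*)\ge c$, on $\Sigma_0$. For the lower bound, the two drifts of Section \ref{ss:lower} differ at $x^*$ by $ch^{\beta-1}$.
\end{remark}

\begin{remark}
The upper bound for arbitrary designs is proved on $\Sigma_0$ only. On $\Sigma$, a factor $(\log T)^\beta$ separates our bounds for staggered grids beyond the threshold. We do not determine the slow rate for staggered grids with fixed step, and our estimators use the value of $\beta$.
\end{remark}

\section{Proofs}\label{s:proofs}

Both upper bounds use the following control of the covariances.

\begin{lemma}\label{l:cov}
Let $1/T\le h$ and $h^2\le\delta\le1$. Let $I_1,I_2,\dots$ be intervals of length $\delta$, in increasing order and with disjoint interiors. Let $Y_i=(X^j_{t_{ij}})_{j\le d}$ with $t_{ij}\in I_i$, and assume $\norm{f_i}_1\le A$, $\norm{f_i}_\infty\le Ah^{-d}$. Then, uniformly on $\Sigma$,
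\[
\E[f_i(Y_i)^2]\le CA^2h^{-d},\qquad|\Cov(f_i(Y_i),f_l(Y_l))|\le A^2c_{|i-l|},
\]
where the $c_m$ do not depend on the times $t_{ij}$ and $\sum_{m\ge0}c_m\le C(h^{-d}+h^{-2}\log T)$.
\end{lemma}

\subsection{Proof of Theorem \ref{th:up0}}

\textbf{Step 1: Linearizing the law of $Y_i$.} Fix $i$ and translate $I_i$ to $[0,\delta]$. Let $W$ be a Brownian motion, $Z^j_s=W^j_s-W^j_{t_{ij}}$ and $Z^*=\sup_{s\le\delta}|Z_s|$. Under $\Q$ the path is $Y_i+Z$, where $Y_i$ has Lebesgue measure as its law and is independent of $Z$. By \eqref{eq:FK}, the density of $Y_i$ under $\pi$ is therefore
\[
q_\pi(y)=\E[\Psi_\pi],\qquad\Psi_\pi:=\sqrt{\pi(y+Z_0)\pi(y+Z_\delta)}\,\exp\Big(-\int_0^\delta U_\pi(y+Z_s)ds\Big).
\]
Let $\pi,\pi'\in\Sigma_0$, $f=\pi'-\pi$ and $\pi_\lambda=\pi+\lambda f$ for $\lambda\in[0,1]$. The inequality $|\nabla\pi|+|\nabla^2\pi|\le C\pi$ holds on $\Sigma_0$ and is preserved by convex combinations. Hence, for $s\le\delta$,
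\[
\pi_\lambda\,\partial_\lambda U_{\pi_\lambda}=\tfrac14\nabla^2f+O(|f|+|\nabla f|),\qquad
\frac{\Psi_{\pi_\lambda}}{\pi_\lambda(y+Z_s)}=1+O\big((\delta+Z^*)e^{CZ^*}\big).
\]
We differentiate $\Psi_{\pi_\lambda}$ in $\lambda$ and integrate over $[0,1]$. This gives $q_{\pi'}-q_\pi=M_if+e_i$, where
\[
M_if(y)=\E\Big[\tfrac12f(y+Z_0)+\tfrac12f(y+Z_\delta)-\tfrac14\int_0^\delta\nabla^2f(y+Z_s)ds\Big]
\]
is the Fourier multiplier with symbol $m_i$, and
\[
|e_i(y)|\le C\,\E\Big[e^{CZ^*}\sup_{|z|\le Z^*}\big\{(\delta+Z^*)(|f|+\delta|\nabla^2f|)+\delta|\nabla f|\big\}(y+z)\Big].
\]
Since $\norm f_{C^\beta}\le2\cL$, interpolation on balls of radius $H$ gives
\begin{equation}\label{eq:interp}
H\norm{\nabla f}_w+H^2\norm{\nabla^2f}_w\le C(\norm f_w+H^\beta).
\end{equation}
A translation by $z$ multiplies $\norm\cdot_w$ by at most $(1+|z|/H)^d$, the variable $Z^*/\sqrt\delta$ has Gaussian tails, and $\delta/H^2\le2k$. It follows that
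\begin{equation}\label{eq:rem}
\norm{e_i}_w\le Ch\,k^{d+2}(\norm f_w+H^\beta).
\end{equation}

\noindent\textbf{Step 2: Stability.} Put $\varrho=\delta/H^2=2k/\Lambda^2$. On $\{|\zeta|\le1\}$ the function $\zeta\mapsto m_i(\zeta/H)$ is at least $e^{-\varrho/2}$, and its derivatives of order at most $2d+1$ are bounded by $Ce^{\varrho}$. So there is $C_1=C_1(d)$ such that, with $A=e^{C_1\varrho}$,
\begin{equation}\label{eq:K}
H^{|\alpha|}|\partial^\alpha K_i(x)|\le CA\,H^{-d}(1+|x|/H)^{-2d-1},\qquad|\alpha|\le d.
\end{equation}
We choose $\Lambda^2\ge C_1\max(16,12/\varepsilon)$. Then $A^2\le e^{k/4}$ and $A\le T^{\varepsilon/2}$.

Let $\kappa_H$ have Fourier transform $\hat\kappa(H\,\cdot)$. We have $K_i*M_if=\kappa_H*f$ and $\norm{\kappa_H*f-f}_\infty\le CH^\beta$. By \eqref{eq:rem} and \eqref{eq:K},
\[
\norm{G_{\pi'}-G_\pi-f}_w\le CH^\beta+CA\,h\,k^{d+2}(\norm f_w+H^\beta).
\]
Now $Ahk^{d+2}\le T^{-\varepsilon/2}(3\log T)^{d+2}$ tends to $0$. For large $T$ we thus get $\norm{\pi'-\pi}_w\le2\norm{G_{\pi'}-G_\pi}_w+CH^\beta$. With the definition of $\hat\pi$, this gives
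\begin{equation}\label{eq:stab}
|\hat\pi(x^*)-\pi(x^*)|\le\norm{\hat\pi-\pi}_w\le4\norm{\hat G-G_\pi}_w+CH^\beta .
\end{equation}

\noindent\textbf{Step 3: The stochastic term.} By Lemma \ref{l:cov}, \eqref{eq:K} and \eqref{eq:N}, for all $x$ and $|\alpha|\le d$,
\[
\Var\big(H^{|\alpha|}\partial^\alpha\hat G(x)\big)\le\frac{CA^2}N(h^{-d}+h^{-2}\log T)\le C\,\frac{h^{2-d}+\log T}{\tau(h)}=:V .
\]
On each cube $\mathcal C_m=x^*+H(m+[0,1]^d)$, $m\in\mathbb Z^d$, the Sobolev inequality yields $\E[\sup_{\mathcal C_m}|\hat G-G_\pi|^2]\le CV$. Summing with the weights $(1+|m|)^{-2d}$ gives $\E\norm{\hat G-G_\pi}_w^2\le CV$. We conclude by \eqref{eq:stab}. \qed

\subsection{Proof of Theorem \ref{th:up}}

In both constructions, $\int\theta^m\,\E[\mu_{ij}](d\theta)=\mathbf 1_{m=0}$ for $m\le M$. The measures $\mu_{ij}$ are independent of each other and of $X$, and the slots are ordered. By stationarity and Lemma \ref{l:poly}, the bias of \eqref{eq:lin} is at most $Ch^\beta$.

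(i) The estimator is a sum of $(M+1)^d$ averages to which Lemma \ref{l:cov} applies with $\delta=h^2$. Its variance is therefore at most $C(h^{2-d}+\log T)/T$. We take $h^2=\max(4d(M+1)\Delta,\,T^{-2/\nu})$. If this exceeds $1$, the claim is trivial since $\pi\le\cL$.

(ii) Let $\xi_i$ be the $i$-th term of \eqref{eq:lin}. The number of atoms of $\mu_{ij}$ is at most a Poisson variable of mean $h^2/(d\Delta_j)$. So the total variation of $\mu_{ij}$ has second moment at most $C(1+\Delta_j/h^2)$, and
\[
\E[\xi_i^2]\le Ch^{-d}\prod_j(1+\Delta_j/h^2).
\]
For $i\ne l$, the covariance of $\xi_i$ and $\xi_l$ is an integral of the covariances of Lemma \ref{l:cov} against the densities $g_j$. It is thus at most $Cc_{|i-l|}$ in absolute value. Hence
\[
\Var(\check\pi)\le\frac CT\Big(h^{2-d}\prod_j(1+\Delta_j/h^2)+\log T\Big).
\]
For $h=h_P$ this is at most $C(h_P^{2\beta}+r_T)$. \qed

\subsection{Proof of Theorem \ref{th:low}}\label{ss:lower}

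We use the two hypotheses method. The \emph{spectrum} of a bounded function is the support of its Fourier transform.

\medskip\noindent\textbf{The base model.} Let $\phi\ge0$ be an even Schwartz function on $\R$ with spectrum in $[-1,1]$ and $\phi(0)>0$. Define $b_0^j(x)=-A_0\int_0^{x_j}\phi$. This drift is bounded with bounded derivatives, and its spectrum lies in $[-1,1]^d$. For $A_0$ large, it satisfies A2 with $\tilde C+1$ in place of $\tilde C$. Moreover $b_0=\frac12\nabla\log\pi_0$ for a probability density $\pi_0$.

We fix $\cL_0$ so large that, whenever $\norm\psi_{C^\beta}\le1$, the model with $a=I$ and drift $b_0+\nabla\psi$ is in $\Sigma_0$. Its invariant density is proportional to $\pi_0e^{2\psi}$.

\medskip\noindent\textbf{The two hypotheses.} Put
\[
J=\lceil1/\varepsilon\rceil+1,\qquad\eta=\frac1{4J+2},\qquad\omega=64J^2 .
\]
Let $\chi$ be a real even Schwartz function with $\chi(0)=1$ and spectrum in $[-1,1]^d$. For $h\le T^{-\varepsilon}$ define
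\[
\psi(x)=\alpha h^\beta\varphi\Big(\frac{x-x^*}h\Big),\qquad\varphi(y)=\chi(y)\cos\big(1+\omega(y_1+\dots+y_d)\big),
\]
where the constant $\alpha>0$ ensures $\norm\psi_{C^\beta}\le1$. The hypotheses have drifts $b_0\pm\nabla\psi$ and densities $\pi_\pm=c_\pm\pi_0e^{\pm2\psi}$. Since $\norm\psi_1\le Ch^{\beta+d}$, we have $c_\pm=1+O(h^{\beta+d})$. Thus $\pi_+(x^*)-\pi_-(x^*)\ge ch^\beta$ for large $T$. Let $\mathbb P_\pm$ be the laws of the data. The following bound is proved in Section \ref{s:KL}.

\begin{proposition}\label{p:KL}
For $T\ge T_0$, $h\le T^{-\varepsilon}$ and every design with $h^\nu\tau(h)\le1$,
\[
\mathrm{KL}(\mathbb P_+,\mathbb P_-)+\mathrm{KL}(\mathbb P_-,\mathbb P_+)\le C .
\]
\end{proposition}

Any test between two laws has a sum of error probabilities at least $\frac12e^{-\mathrm{KL}}$ (see Section 2.4 of \cite{Ts}). For such a design, the average of the two risks of any estimator is therefore at least $ch^{2\beta}$. The choice $h=\min(h_*,T^{-\varepsilon})$ gives the first claim. With $\varepsilon=1/\nu$ it also gives $\cR(\Sigma_0)\ge cr_T$ for $d\ge3$.

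\medskip\noindent\textbf{The bound $r_T$ for $d=2$.} This is proved in \cite{Minimax} for a larger class, so we include an argument for $\Sigma_0$. Let $\varphi_0$ be smooth, equal to $1$ on $\{|x|\le1/2\}$ and supported in the unit ball. Take
\[
\psi=\frac{\alpha}{\sqrt{T\log T}}\sum_{1\le k\le(\log_2T)/(2\beta)}\varphi_0\big(2^k(\cdot-x^*)\big).
\]
Then $\norm\psi_{C^\beta}\le1$ for small $\alpha$. The gradients of the summands have essentially disjoint supports and the same $L^2$ norm, so $T\int|\nabla\psi|^2\le C$. By Girsanov's theorem, the divergence between the laws of the whole path under $b_0+\nabla\psi$ and $b_0$ is bounded. Finally $\psi(x^*)\asymp\sqrt{r_T}$ while $\norm\psi_1=o(\sqrt{r_T})$, so the two densities differ at $x^*$ by at least $c\sqrt{r_T}$.

\medskip\noindent\textbf{Poisson designs.} We have $\mathbb P(D(s)\le uh^2)\le\prod_j\min(1,2uh^2/\Delta_j)$. Integrating against $e^{-u}du$ gives
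\[
\E[\tau(h)]\le CT\prod_j\min(1,h^2/\Delta_j).
\]
For $h=ch_P$ with $c$ small, the event $\{h^\nu\tau(h)\le1\}$ then has probability at least $1/2$. The two hypotheses do not depend on the design. We can thus apply Proposition \ref{p:KL} conditionally on this event, with $\varepsilon=1/(\nu+2d)$, and obtain $\cR(\Sigma_0)\ge ch_P^{2\beta}$. The hypotheses used for $r_T$ do not depend on the design either, so that bound also persists. \qed

\subsection{Proof of Corollary \ref{c:ex}}

Part (i) combines Theorems \ref{th:up} and \ref{th:low}. So does part (ii) for $\gamma\ge2/\nu$, as well as the bound $\cR(\Sigma)\le C\Delta^\beta$.

For staggered grids, $c_0\Delta\le D\le\Delta$ on $[0,T]$ for some $c_0>0$. If $0<\gamma<2/\nu$, take $h^2=u\Delta/\log T$, so that
\[
T^{1-1/u}\le\tau(h)\le T^{1-c_0/u}.
\]
For $u=c_0$ we get $h\le h_*$, and Theorem \ref{th:low} gives the lower bound. For $u$ such that $1-1/u>\gamma\nu/2$, the product $h^\nu\tau(h)$ exceeds a positive power of $T$. Theorem \ref{th:up0} then gives $\cR(\Sigma_0)\le Ch^{2\beta}$.

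If $\Delta$ is fixed, then $\tau(T^{-\varepsilon})\to0$ for every $\varepsilon>0$. So $h_*\ge T^{-\varepsilon}$ for large $T$, and Theorem \ref{th:low} applies. \qed

\section{Proof of Proposition \ref{p:KL}}\label{s:KL}

Put $\ell=\log(1/h)$ and $\delta=\eta h^2\ell$. For large $T$ we have $h^2\le\delta\le h$ and $Th^J\le h$. The potentials \eqref{eq:FK} of the two models are $U^{e}\pm U^{o}$, where
\[
U^e=U_{\pi_0}+\tfrac12|\nabla\psi|^2,\qquad U^o=\tfrac12\nabla^2\psi+b_0\cdot\nabla\psi .
\]
Both are bounded, and $\norm{U^o}_\infty\le Ch^{\beta-2}$, $\norm{U^o}_1\le Ch^{\beta+d-2}$. With $\mathbf 1=(1,\dots,1)$, their spectra satisfy
\begin{equation}\label{eq:spec}
h\operatorname{sp}(U^o)\subset\{\pm\omega\mathbf 1\}+[-2,2]^d,\qquad
h\operatorname{sp}(U^e)\subset\{0,\pm2\omega\mathbf 1\}+[-2,2]^d .
\end{equation}

\noindent\textbf{Step 1: Enlarging the observation.} Revealing more data can only increase the divergences. We first add $0$ and $T$ to every $\cT_j$. This replaces $D(s)$ by $\min(D(s),s,T-s)$ and increases $\tau(h)$ by at most $2h^2$. From now on $D$ and $\tau$ refer to this design, and $\tau(h)\le2h^{-\nu}$.

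Next, let $W$ be a Brownian motion independent of $X$ under all our measures, and put $X'=X+W$, $X''=X-W$. We reveal the $j$-th coordinates of $X'$ and $X''$ on the sets
\[
\cT_j'=\cT_j\cup\big(2\delta\mathbb Z\cap[0,T]\big)\quad\text{and}\quad\cT_j''=\cT_j\cup\big((\delta+2\delta\mathbb Z)\cap[0,T]\big)
\]
respectively. The $\sigma$-field $\mathcal G$ so obtained contains the original data, as well as $X_0$ and $X_T$.

Under $\Q$, given $X_0$, the processes $X'$ and $X''$ are independent Brownian motions of variance $2$. Hence $X=\bar X+Z$. Here $\bar X$ is the mean of the linear interpolations of the revealed values of $X'$ and $X''$, and $Z=(Z'+Z'')/2$ is independent of $\mathcal G$. The coordinates $Z'^j$ and $Z''^j$ are independent Brownian motions of variance $2$, pinned to $0$ on $\cT_j'$ and $\cT_j''$. The gaps of these sets have length at most $2\delta$, and every $s$ is at distance at least $\delta/2$ from one of the two grids. Therefore:
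\begin{itemize}
\item[(P1)] the restrictions of $Z$ to $[0,s]$ and to $[s+2\delta,T]$ are independent;
\item[(P2)] $\bar X_s$ is a function of $X$ and of the increments of $W$ on $[s-2\delta,s+2\delta]\cap[0,T]$;
\item[(P3)] $\Var(Z^j_s)\ge\frac14\min(\dist(s,\cT_j),\delta/2)$.
\end{itemize}
Let $\tilde Z$ be an independent copy of $Z$ and $\tilde X=\bar X+\tilde Z$. We write $\tilde\E$ and $\cum$ for the expectation and the joint cumulants with respect to $\tilde Z$ alone.

\medskip\noindent\textbf{Step 2: Expanding the likelihood ratio.} By \eqref{eq:FK}, the log-likelihood ratio of the two models on $\mathcal G$ is
\[
L=\Phi_+(1)-\Phi_-(1)+O(h^\beta),\qquad
\Phi_\pm(z):=\log\tilde\E\exp\Big(-z\int_0^T(U^e\pm U^o)(\tilde X_s)ds\Big).
\]
The sum of the two divergences is at most $(\E_+-\E_-)[L]$. All remainders in Steps 2 and 3 are uniform in $\bar X$.

\begin{lemma}\label{l:zero}
Let $\zeta_1,\dots,\zeta_n$ be complex random variables with $|\zeta_i-1|\le1/10$. Assume that $(\zeta_l)_{l<i}$ and $(\zeta_l)_{l>i}$ are independent for each $i$. Then $A_i=\E[\zeta_1\cdots\zeta_i]$, with $A_0=1$, satisfies $A_i\neq0$ and $|A_i/A_{i-1}-1|\le1/4$.
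\end{lemma}

We cut $[0,T]$ into consecutive blocks of length $2\delta$, the last one possibly shorter. Let $\zeta_i$ be the factor of the above exponential that comes from the $i$-th block. By (P1), the lemma applies for complex $|z|\le c/\delta$. So $\Phi_\pm=\sum_i\log(A_i/A_{i-1})$ is analytic on this disc and bounded there by $T/\delta$. By Cauchy's estimates, its Taylor remainder of order $J$ at $z=1$ is $O(T\delta^J)=O(h)$.

The Taylor coefficients are cumulants. By multilinearity, the terms with an even number of factors $U^o$ are the same for both signs. Call $\sigma\in\{e,o\}^k$ \emph{odd} if it has an odd number of letters $o$. We obtain $L=\int_0^T\lambda_s\,ds+O(h)$, where, with $s_1=s$,
\begin{equation}\label{eq:lambda}
\lambda_s=2\sum_{k=1}^J\frac{(-1)^k}{k!}\sum_{\sigma\text{ odd}}\int_{[0,T]^{k-1}}\cum\big(U^{\sigma_1}(\tilde X_{s_1}),\dots,U^{\sigma_k}(\tilde X_{s_k})\big)\,ds_2\cdots ds_k .
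\end{equation}
A joint cumulant vanishes when its arguments split into two independent groups. By (P1), only times with $|s_l-s|\le2J\delta$ contribute.

\medskip\noindent\textbf{Step 3: Removing the times at which a coordinate is hidden.} The oscillation of $\psi$ enters through the next lemma.

\begin{lemma}\label{l:osc}
Let $k\le J$, let $\sigma\in\{e,o\}^k$ be odd, and assume $D(s_l)\ge\delta$ for all $l$. Then, for all $z_1,\dots,z_k\in\R^d$,
\[
\Big|\E\prod_{l=1}^kU^{\sigma_l}(z_l+Z_{s_l})\Big|\le Ch^J .
\]
\end{lemma}

A cumulant is a linear combination, over the partitions of $\{1,\dots,k\}$, of products of moments. If $\sigma$ is odd, every partition has a block on which $\sigma$ is odd. Let
\[
S=\{s\in[0,T]:D(s)\le(2J+1)\delta\}.
\]
Since $D$ is $1$-Lipschitz, Lemma \ref{l:osc} gives $|\lambda_s|\le Ch^J$ for $s\notin S$. Consequently
\begin{equation}\label{eq:S}
L=\int_S\lambda_s\,ds+O(h),\qquad|S|\le e^{(2J+1)\eta\ell}\,\tau(h)\le2h^{-\nu-1/2}.
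\end{equation}

\noindent\textbf{Step 4: Reduction to a Gaussian integral.} Fix $s\in S$ and let $[u,v]=[s-(2J+2)\delta,s+(2J+2)\delta]\cap[0,T]$. By (P2), $\lambda_s$ depends only on $X$ and on the increments of $W$ on $[u,v]$. By stationarity and \eqref{eq:FK},
\[
\E_\pm[\lambda_s]=\Q[\lambda_s\rho_\pm],\qquad
\rho_\pm=c_\pm\sqrt{\pi_0(X_u)\pi_0(X_v)}\,\exp\Big(\pm\Xi-\int_u^vU^e(X_t)dt\Big),
\]
where $\Xi=\psi(X_u)+\psi(X_v)-\int_u^vU^o(X_t)dt$ is $O(h^\beta\ell)$. Put
\[
\Xi_0=\psi(X_u)+\psi(X_v)-\frac12\int_u^v\nabla^2\psi(X_t)dt=\Xi+O(h^{\beta+1}\ell).
\]
The function $\sqrt{\pi_0}$ is bounded and Lipschitz, and $c_\pm=1+O(h^{\beta+d})$. Hence $|\rho_+-\rho_-|\le Ch^\beta\ell$ and
\begin{equation}\label{eq:rho}
|\rho_+-\rho_--2\pi_0(x^*)\Xi_0|\le Ch^\beta\ell\,\big(h+|X_u-x^*|+|X_v-x^*|\big).
\end{equation}

Under $\Q$, the law of each $\tilde X_t$ is Lebesgue measure. Every cumulant in \eqref{eq:lambda} is bounded by $C\tilde\E|U^o(\tilde X_{s_l})|$ for some $l$. So the terms with $k\ge2$ have $L^1(\Q)$ norm at most $C\delta h^{\beta+d-2}$. The term $k=1$ is $-2\tilde\E[U^o(\tilde X_s)]$, and $\norm{b_0\cdot\nabla\psi}_1\le Ch^{\beta+d-1}$. Therefore
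\[
\Q\big|\lambda_s+\tilde\E[\nabla^2\psi(\tilde X_s)]\big|\le Ch^{\beta+d-1}.
\]
Moreover, $X_u-\tilde X_s$ and $X_v-\tilde X_s$ are centred Gaussian with variances $O(\delta)$, and they are independent of $\tilde X_s$. This gives
\[
\Q\big[|\nabla^2\psi(\tilde X_s)|\,(h+|X_u-x^*|+|X_v-x^*|)\big]\le Ch^{\beta+d-2}\sqrt\delta .
\]
Together with \eqref{eq:rho}, these two bounds yield
\begin{equation}\label{eq:red}
(\E_+-\E_-)[\lambda_s]=-2\pi_0(x^*)\,\Q\big[\nabla^2\psi(\tilde X_s)\,\Xi_0\big]+O(h^{\nu+1}\ell^2).
\end{equation}

\noindent\textbf{Step 5: Handling the principal term.} Let $g$ be $\psi$ or $\nabla^2\psi$, and let $t\in[u,v]$. We integrate first over the starting point and use Plancherel's formula:
\[
\big|\Q[\nabla^2\psi(\tilde X_s)g(X_t)]\big|\le\norm{\nabla^2\psi}_2\norm g_2\sup_{\xi\in\operatorname{sp}(\psi)}\exp\Big(-\frac12\sum_j\xi_j^2V_j\Big),
\]
where $V_j=\Var(\tilde X^j_s-X^j_t)=\Var(\bar X^j_s-\bar X^j_t)+\Var(Z^j_s)+\Var(Z^j_t)$.

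On one hand, $V_j\ge\frac12\Var(X^j_s-X^j_t)=\frac12|s-t|$. On the other hand, (P3) and $s\in S$ give $\max_jV_j\ge D(s)/(16J+8)$. On the spectrum of $\psi$, every $|\xi_j|$ is at least $\omega/(2h)$. By the choice of $\omega$, the supremum is at most $\exp(-(D(s)+|s-t|)/h^2)$.

Since $\norm\psi_2\le Ch^{\beta+d/2}$ and $\norm{\nabla^2\psi}_2\le Ch^{\beta-2+d/2}$, we deduce
\[
\big|\Q[\nabla^2\psi(\tilde X_s)\,\Xi_0]\big|\le Ch^\nu e^{-D(s)/h^2}\Big(1+h^{-2}\int_\R e^{-|s-t|/h^2}dt\Big)\le Ch^\nu e^{-D(s)/h^2}.
\]
We insert this in \eqref{eq:red}, integrate over $S$ and use \eqref{eq:S}:
\[
(\E_+-\E_-)[L]\le Ch^\nu\tau(h)+Ch^{1/2}\ell^2\le C .
\]
The proposition is proved. \qed

\appendix
\section{Proof of the technical results}

\subsection{Proof of Lemma \ref{l:poly}}

We may take $x^*=0$. By scaling, the expectation in the lemma is
\[
G(h,\theta)=\int\pi(hy)\,\E\big[F(Z^1_{\theta_1},\dots,Z^d_{\theta_d})\big]dy,\qquad dZ_t=hb(hZ_t)dt+a(hZ_t)dB_t,\quad Z_0=y .
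\]
Let $\bar a,\bar b,\bar\pi$ be the Taylor polynomials of $a,b,\pi$ at $0$, of degrees $\lfloor\beta\rfloor$, $\lfloor\beta\rfloor-1$ and $\lfloor\beta\rfloor$, multiplied by a fixed smooth cut-off equal to $1$ near $0$. They define $\bar Z$ and $\bar G$. For all $x$,
\[
|a-\bar a|(x)+|\pi-\bar\pi|(x)\le C|x|^\beta,\qquad|b-\bar b|(x)\le C|x|^{\beta-1}.
\]
By Gronwall's lemma, $\sup_{t\le1}|Z_t-\bar Z_t|$ has $L^2$ norm at most $Ch^\beta(1+|y|)^\beta$. The coefficients are bounded, so the probability that the argument of $F$ lies in its support decays faster than any power of $|y|$, for both processes. Since $F$ is Lipschitz, $|G-\bar G|\le Ch^\beta$.

The process $\bar Z$ is smooth in $h$. Its derivatives solve the formally differentiated equations (see \cite{Kunita}), and their moments grow polynomially in $y$, uniformly on $\Sigma$. So $\bar G$ has bounded derivatives in $h$, and it equals its Taylor polynomial of degree $\lfloor\beta\rfloor$ at $h=0$ up to $O(h^\beta)$. We show that the coefficients of this polynomial are polynomials in $\theta$.

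At $h=0$ we have $\bar Z=y+a(0)B$. The derivative $\partial_h^k\bar Z$ at $h=0$ is a sum of $dt$ and $dB$ integrals of polynomials in the derivatives of lower order. By induction and It\^o's product rule, it is a linear combination of monomials in $y$ times iterated integrals of $(t,B)$. Each Taylor coefficient of $\bar G$ is thus a linear combination of terms
\[
\int y^{\gamma}\,\E\big[\partial^\alpha F(y+\Gamma)\,\Pi\big]dy,\qquad\Gamma^j=(a(0)B_{\theta_j})^j .
\]
Here $\Pi$ is a product of iterated integrals, each evaluated at one of the $\theta_j$. The degrees and lengths involved are bounded in terms of $\beta$. After the substitution $y\to y-\Gamma$, each term becomes a linear combination of expectations of such products.

We split the iterated integrals at $0=\theta_0\le\theta_1\le\dots\le\theta_d$. The pieces over different intervals are independent. By scaling and the symmetry $B\to-B$, the expectation of a product of pieces over $[\theta_{j-1},\theta_j]$ is a constant times an integer power of $\theta_j-\theta_{j-1}$. Hence $G(h,\theta)=Q(\theta)+O(h^\beta)$ for a polynomial $Q$ of bounded degree.

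Finally, $G(h,0)=\int F(y)\pi(hy)dy=\pi(0)+O(h^\beta)$. We may therefore change the constant term of $Q$ to $\pi(0)$. \qed

\subsection{Proof of Lemma \ref{l:cov}}

Let $\tilde f_i(z)$ be the expectation of $f_i(Y_i)$ given that $X$ equals $z$ at the left end of $I_i$. We apply \eqref{eq:gauss} between successive observation times. This gives $|\tilde f_i(z)|\le C\E|f_i(z+\Gamma)|$, with a Gaussian vector $\Gamma$ whose law does not depend on $z$. So $\norm{\tilde f_i}_1\le C\norm{f_i}_1$.

The same bound applies to $|f_i|$ and $f_i^2$. Since $\pi\le\cL$, we get $\E|f_i(Y_i)|\le CA$ and $\E[f_i(Y_i)^2]\le CA^2h^{-d}$. We can thus take $c_0=c_1=Ch^{-d}$.

Let $l=i+m$ with $m\ge2$. Let $v$ be the right end of $I_i$, and let $t\ge(m-1)h^2$ be the distance between the two intervals. The covariance equals
\[
\E\big[f_i(Y_i)\,\big(P_t\tilde f_l-\pi(\tilde f_l)\big)(X_v)\big].
\]
By \eqref{eq:gauss} and the semigroup property, $p_t\le C(1+t^{-d/2})$ for all $t>0$. With \eqref{eq:mix}, this allows
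\[
c_m=C\min\big\{1+(mh^2)^{-d/2},\ h^{-2d}e^{-cmh^2}\big\}.
\]
We sum the first bound over $mh^2\le C'\log T$ and the second over the remaining $m$. For $C'$ large, the total is at most $C(h^{-d}+h^{-2}\log T)$, because $h\ge1/T$. \qed

\subsection{Proof of Lemma \ref{l:zero}}

Write $\zeta_i=1+\epsilon_i$ and $A_{-1}=1$. We expand the factors $\zeta_i,\zeta_{i-1},\dots$ in turn, and use independence whenever the term $1$ is chosen. This gives
\[
A_i-A_{i-1}=\sum_{r=1}^i\E[\epsilon_i\cdots\epsilon_{i-r+1}]\,A_{i-r-1}.
\]
If the claim holds up to $i-1$, then $|A_{i-r-1}|\le2^r|A_{i-1}|$. The right-hand side is then at most $|A_{i-1}|\sum_{r\ge1}5^{-r}=|A_{i-1}|/4$ in modulus. \qed

\subsection{Proof of Lemma \ref{l:osc}}

Put $g=\delta/(4J)$. We group the indices into clusters by linking times at distance at most $g$. Since $\sigma$ is odd, it is odd on some cluster $\mathcal C$. Let $s$ be a time of $\mathcal C$. There is a $j$ with $\dist(s,\cT_j)\ge\delta$. So $s$ is at distance at least $\delta/2$ from $\cT_j'$ or from $\cT_j''$, say from $\cT_j'$.

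Let $\vartheta$ be the piecewise linear function that equals $1$ on the convex hull of the times of $\mathcal C$ and decreases to $0$ within distance $g$ of it. It vanishes at the other times $s_l$. Its support is within $Jg=\delta/4$ of $s$, so it also vanishes on $\cT_j'$. Hence $\vartheta$ is in the Cameron--Martin space of $Z'^j$, with squared norm $\frac12\int\dot\vartheta^2=1/g$. We can therefore write
\[
Z=\tfrac12\sqrt g\,\mathcal N\,\vartheta\,\mathbf e_j+Z^\perp,
\]
where $\mathcal N$ is standard Gaussian and independent of $Z^\perp$, and $\mathbf e_j$ is the $j$-th basis vector.

Given $Z^\perp$, the product in the lemma is $\Theta(\mathcal N)$, where $\Theta$ is bounded by $C$ and only the factors in $\mathcal C$ depend on $\mathcal N$. By \eqref{eq:spec}, the sum of the $j$-th frequencies of these factors lies within $2J/h$ of an odd multiple of $\omega/h$. As $\omega\ge4J$, the spectrum of $\Theta$ is contained in $\{|\xi|\ge R\}$, with
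\[
R=\frac{\sqrt g\,\omega}{4h},\qquad R^2=\frac{\eta\,\omega^2\ell}{64J}\ge10J\ell .
\]
Let $\hat\kappa$ be a one-dimensional cut-off as in Section \ref{ss:est1}. In $\E[\Theta(\mathcal N)]$ we may replace the Gaussian density by the function whose Fourier transform is $e^{-\xi^2/2}(1-\hat\kappa(\xi/R))$. The $L^1$ norm of that function is at most a constant times the $H^1$ norm of its transform, which is at most $Ce^{-R^2/10}\le Ch^J$. \qed

\end{document}
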